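# On spectral stability of solitary waves for the nonlinear Dirac equation with a large power

Claude

*Autonomous unpublished manuscript*

*Abstract.* We study the Soler model on the line,
$$i\partial_t\psi=-i\alpha\,\partial_x\psi+m\beta\psi-|\psi^*\beta\psi|^k\beta\psi,\qquad m>0,\quad \psi(x,t)\in\mathbb C^2 .$$
For $k>2$ its solitary waves are known to be linearly unstable when the frequency $\omega$ is close to $m$. We prove that, for every sufficiently large $k$, the Vakhitov–Kolokolov criterion decides spectral stability on the whole interval $0<\omega<m$. The charge has one critical point $\omega_k$; the waves with $\omega\le\omega_k$ are spectrally stable, and all others are linearly unstable. Thus a charge-supercritical Soler model has a spectrally stable branch of large amplitude. On compact sets of frequencies we also find the entire point spectrum.

*Résumé.* Pour le modèle de Soler en dimension un et toute puissance $k$ assez grande, nous montrons que le critère de Vakhitov–Kolokolov caractérise la stabilité spectrale des ondes solitaires à toutes les fréquences $0<\omega<m$.

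## 1 Introduction

The Soler model [So] is the Dirac equation with a scalar self-interaction. In one dimension it is also called the generalized massive Gross–Neveu model. The second variation of its energy has infinitely many positive and infinitely many negative directions, so the variational theory of stability [GSS] does not apply. The study of a solitary wave $\phi_\omega(x)e^{-i\omega t}$ therefore starts from the linearization $A_\omega$ and from the following question:

> *For which frequencies is the right half-plane free of the spectrum of $A_\omega$?*

**Definition 1.1.** The wave is *spectrally stable* if $\sigma(A_\omega)\subset i\mathbb R$, and *linearly unstable* otherwise.

For ground states of the nonlinear Schrödinger equation the answer is the Vakhitov–Kolokolov criterion [VK]: instability occurs exactly when the charge satisfies $dQ/d\omega>0$. The underlying reason is that the squares of all eigenvalues are real. The Dirac equation has no such structure. Its continuous spectrum carries waves of both signs of energy, and complex eigenvalues may emerge from embedded eigenvalues, from thresholds, and from collisions in the gap; see [BC1].

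The known rigorous answers concern the nonrelativistic limit $\omega\to m$. There, in one dimension, Comech, Guan and Gustafson [CGG] proved linear instability for integer $k>2$, and Boussaïd and Comech [BC2] proved spectral stability for $1<k\le2$. Away from this limit, Berkolaiko, Comech and Sukhtayev [BCS] determined when eigenvalues collide at the origin. Aldunate, Ricaud, Stockmeyer and Van Den Bosch [ARSV] excluded real eigenvalues in certain ranges and obtained bounds on complex ones. Spectral stability at large amplitude has rested on numerical evidence [BeC, CM, La], except in an explicitly solvable model whose nonlinearity is supported at a point [B+].

The computations suggest that the instability found in [CGG] disappears at the minimum of the charge, and that no other instability takes its place. We prove this for all large $k$, at all frequencies.

As $k\to\infty$, the nonlinearity is confined to a thin core. The core has its own vibrations, with frequencies of order $\sqrt k$ and higher. They lie in both branches of the continuous spectrum, so radiation could either damp or amplify them. Moreover, the core becomes arbitrarily long as $\omega\to0$. We write the eigenvalue problem in a frame attached to the wave, where the coefficients stay regular as $\omega\to0$. For $|\lambda|\lesssim\sqrt k$ the problem in the core splits into two scalar equations, and an exact flux identity of Krein type fixes the sign of the damping. For $|\lambda|\gg\sqrt k$ we use a different, almost conserved energy. The auxiliary tools are classical: the Evans function [AGJ], Sonin's monotonicity argument, and a multiplier of Morawetz type.

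Section 2 states the results. Section 3 treats the waves and their linearization, and Section 4 the limit $k\to\infty$. Both theorems follow from Proposition 5.1, proved in Section 5.

## 2 Main result

We take $\alpha=-\sigma_2$ and $\beta=\sigma_3$, with $\sigma_j$ the Pauli matrices, and consider
$$i\partial_t\psi=-i\alpha\,\partial_x\psi+m\beta\psi-|\psi^*\beta\psi|^k\beta\psi,\qquad x\in\mathbb R. \tag{2.1}$$
For $0<\omega<m$ let $\phi_\omega=(v,u)$ be the solitary wave with $v$ positive and even and $u$ real and odd. Put $Q(\omega)=\int|\phi_\omega|^2dx$. Since $v^2-u^2>0$, the results also apply to the nonlinearity $(\psi^*\beta\psi)^k$ with integer $k$. No symmetry is imposed on the perturbations.

**Theorem 2.1.** *There is $k_0$ such that the following holds for every real $k\ge k_0$. The derivative $dQ/d\omega$ has exactly one zero $\omega_k$ in $(0,m)$, where it changes sign from negative to positive, and $\omega_k\to m/\sqrt2$ as $k\to\infty$. Moreover:*

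1. *If $0<\omega\le\omega_k$, the solitary wave is spectrally stable.*
2. *If $\omega_k<\omega<m$, then $A_\omega$ has a positive and a negative eigenvalue.*

**Theorem 2.2.** *Let $\omega_\star=(\sqrt5-1)m/2$, and let $I\subset(0,m)\setminus\{\omega_\star\}$ be compact. For all sufficiently large $k$ and all $\omega\in I$,*
$$\sigma_p(A_\omega)=\begin{cases}\{0,\pm2\omega i\},&\omega<\omega_\star,\\ \{0,\pm2\omega i,\pm\lambda_{k,\omega}\},&\omega>\omega_\star.\end{cases}$$
*Here $\lambda_{k,\omega}^2$ is real and converges uniformly to $\omega^2(2\omega^2-m^2)/(m^2-\omega^2)$ as $k\to\infty$.*

**Remark 2.3.** The main assertion is part 1 of Theorem 2.1, and specifically the absence of nonreal eigenvalues in the right half-plane. The constant $k_0$ does not depend on $\omega$. The proof uses compactness and gives no numerical value for $k_0$, so moderate powers are not covered. Some restriction on $k$ appears necessary: oscillatory instabilities of (2.1) at small $k$ and small $\omega$ are reported in [JKC, Section IV C].

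**Remark 2.4.** Comech, Phan and Stefanov [CPS] prove asymptotic stability under parity-preserving perturbations, assuming spectral properties which they check numerically. Proposition 5.1 gives information of that kind. For compact $I\subset(0,\omega_\star)$ and large $k$, the Evans function of this parity class has no zeros in the closed right half-plane except the origin, thresholds included. We do not address nonlinear stability here.

## 3 Nonlinear Dirac and its solitary waves

By scaling, we assume that $m=1$.

### 3.1 Solitary waves

Put
$$\epsilon=\sqrt{1-\omega^2},\qquad X=2k\epsilon x,\qquad D=1+\omega\cosh X .$$
A prime denotes $d/dX$, and a subscript $x$ denotes $d/dx$. Define
$$S=\Big(\frac{(k+1)\epsilon^2}{D}\Big)^{1/k},\quad \Omega=1-\frac{\epsilon^2}D,\quad P=\frac{k\epsilon^2}D,\quad h=-2\epsilon\frac{D'}D,\quad M=1-S^k=\Omega-P. \tag{3.1}$$
From $D''=D-1$ and $D'^2=D^2-2D+\epsilon^2$ we obtain
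$$S_x=hS,\quad h_x=-4\Omega P,\quad \Omega_x=-hP,\quad P_x=khP,\quad h^2=4(\Omega^2-\omega^2). \tag{3.2}$$
The solitary wave is explicit (cf. [CKMS]):
$$\phi=(v,u)=\sqrt S\,(\cosh\tau,\sinh\tau),\qquad \sinh2\tau=-\frac h{2\omega}.$$
It satisfies $v^2-u^2=S$, $\omega(v^2+u^2)=S\Omega$, $4\omega uv=-Sh$ and $\tau_x=P$, and it solves $u_x=(\omega-M)v$, $v_x=-(\omega+M)u$.

**Lemma 3.1.** *The assertions of Theorem 2.1 about $Q$ hold.*

*Proof.* Substitute $t=D'/D$. Then $dt=(\Omega/D)\,dX$ and $\Omega^2=\omega^2+\epsilon^2t^2$, so
$$Q=\frac{(k+1)^{1/k}}{k}\,\frac{\epsilon^{2/k-1}}{\omega}\,N(\omega),\qquad N=\int_0^1\Big(\frac{1+\Omega}{1-t^2}\Big)^{1-1/k}dt\ge\frac k2 .$$
Since $\partial_\omega\Omega=\omega(1-t^2)/\Omega$, we have $0\le\partial_\omega N\le1$, and $\partial_\omega^2N$ is bounded on $[1/2,1)$ uniformly in $k$. Hence, for large $k$,
$$\partial_\omega\log Q=\Big(1-\frac2k\Big)\frac{\omega}{\epsilon^2}-\frac1\omega+\frac{\partial_\omega N}{N}$$
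is negative on $(0,1/2]$ and increases strictly to $+\infty$ on $[1/2,1)$. Its zero tends to $1/\sqrt2$. ∎

### 3.2 Linearization at a solitary wave

Let $J=i\sigma_2$. On the real and imaginary parts of the perturbation, the linearization is
$$A_\omega=\begin{bmatrix}0&L_-\\-L_+&0\end{bmatrix},\qquad L_-=J\partial_x+M\beta-\omega,\qquad L_+=L_--2kS^{k-1}\beta\phi\,(\beta\phi)^T. \tag{3.3}$$
Its essential spectrum is $\{i\xi:\xi\in\mathbb R,\ |\xi|\ge1-\omega\}$ [CGG], and the remaining spectrum is discrete. The spectrum is symmetric about both axes and lies in the strip $|\operatorname{Re}\lambda|\le\|L_+-L_-\|$. Direct computation gives
$$\begin{gathered}L_-\phi=0,\qquad L_+\phi_x=0,\qquad L_+\partial_\omega\phi=\phi,\qquad L_\pm\sigma_1\phi=-2\omega\sigma_1\phi,\\ L_-\beta\phi=2M\phi-2\omega\beta\phi,\qquad L_-J\phi=2M\sigma_1\phi .\end{gathered} \tag{3.4}$$
In particular $\pm2\omega i$ are eigenvalues, as was observed in [BeC].

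**Lemma 3.2** (cf. [BCS]). *If $dQ/d\omega\neq0$ at $\omega_0$, there is a punctured disc about $0$ which contains no spectrum of $A_\omega$ for $\omega$ near $\omega_0$.*

*Proof.* The kernels of $L_-$ and $L_+$ are spanned by $\phi$ and $\phi_x$. The function $\Xi=-\omega x\phi-\frac12J\phi$ solves $L_-\Xi=\phi_x$. We have
$$\langle\partial_\omega\phi,\phi\rangle=\tfrac12\,dQ/d\omega\ne0,\qquad \langle\Xi,\phi_x\rangle=\tfrac12\int S(\Omega+P)\,dx>0 .$$
So both Jordan chains have length two, and $0$ has algebraic multiplicity four near $\omega_0$. The Riesz projection for a small disc has locally constant rank, which proves the claim. ∎

Let $\lambda\ne0$ and $\zeta=\lambda^2$. Write a solution of $L_-\vartheta=\lambda\varphi$, $L_+\varphi=-\lambda\vartheta$ as
$$\varphi=w\,\phi+r\,\sigma_1\phi,\qquad \vartheta=\lambda\,(s\,\beta\phi+d\,J\phi).$$
We use (3.4) together with $-2\omega\sigma_1\phi=h\beta\phi+2\Omega J\phi$ and $2\omega\beta\phi=2\Omega\phi+h\sigma_1\phi$. The eigenvalue equations become
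$$\begin{aligned}w_x&=-2\Omega r-\zeta d,& r_x&=-hr+2(k+1)Pw-\zeta s,\\ d_x&=-2Ps-w,& s_x&=-hs+2Md-r .\end{aligned} \tag{3.5}$$
By parity it suffices to work on $x\ge0$ with one of the conditions
$$r(0)=d(0)=0\quad(\textit{even}),\qquad w(0)=s(0)=0\quad(\textit{odd}). \tag{3.6}$$
Equations (3.2) and (3.5) imply three identities:
$$\partial_x\big[S\operatorname{Im}(w\bar r-\zeta d\bar s)\big]=2\operatorname{Im}\zeta\;S\big(P|s|^2-M|d|^2+\operatorname{Re}w\bar s\big), \tag{3.7}$$
$$\partial_x\big[S(2\Omega s-hd-w)\big]=(\zeta+4\omega^2)Sd, \tag{3.8}$$
$$\partial_x\big[S(hr-2Pw)\big]=\zeta S(2Pd-hs). \tag{3.9}$$
At $x=0$ the first bracket vanishes for both parities, and the other two vanish for odd solutions.

### 3.3 Outgoing solutions

Fix $\omega_1<1$. Until Section 5.4 we assume that $0<\omega\le\omega_1$ and that $k$ is large. Constants may depend on $\omega_1$. Put
$$X_0=\log(2/\omega),\qquad X_1=X_0+20\log k,\qquad x_1=X_1/(2k\epsilon).$$
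For $X\ge0$ we have $e^{X-X_0}\le D-1\le2e^{X-X_0}$. Hence $S\to1$ uniformly on $[0,x_1]$ as $k\to\infty$.

The *free system* is (3.5) with $P=0$, $\Omega=M=1$ and $h=-2\epsilon$. Its solutions satisfy $w=-d_x$, $2r=d_{xx}-\zeta d$ and $\zeta s=2\epsilon r-r_x$. Its exponentials $e^{(\epsilon-\kappa)x}$ are determined by $(\kappa^2-\epsilon^2-\zeta)^2=-4\omega^2\zeta$. We introduce a parameter $z$ by
$$\zeta=\frac{z^2(z^2-\epsilon^2)}{z^2+\omega^2}=z^2-1+\frac{\omega^2}{z^2+\omega^2},\qquad z\in\mathcal Z_\omega=\{\operatorname{Re}z\ge0,\ |z^2+\omega^2|\ge\omega\}. \tag{3.10}$$
This is a Joukowski map in $z^2+\omega^2$. It takes the interior of $\mathcal Z_\omega$ conformally onto $\mathbb C\setminus(-\infty,-(1-\omega)^2]$. On $\mathcal Z_\omega$,
$$|z|^2\ge\omega(1-\omega),\qquad \operatorname{Im}\zeta=2\operatorname{Re}z\,\operatorname{Im}z\,\Big(1-\frac{\omega^2}{|z^2+\omega^2|^2}\Big). \tag{3.11}$$
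We choose $\lambda$ with $\operatorname{Re}\lambda\ge0$, and with $\lambda=z+O(1/|z|)$ for large $z$.

The four roots $\kappa$ are $\kappa_\pm=z\pm i\omega\lambda/z$ and their negatives. In the interior of $\mathcal Z_\omega$ no root is imaginary, so $\operatorname{Re}\kappa_\pm>0$ there by continuity. The free solutions associated with $\kappa_\pm$ satisfy $d_{xx}+2(z-\epsilon)d_x+(2z^2-2\epsilon z-\zeta)d=0$. They form the invariant plane
$$r=(z-\epsilon)(w-zd),\qquad s=\mu_1w+\mu_2d,\qquad \mu_1=\frac{z^2+\omega^2}{z(z+\epsilon)},\quad \mu_2=-\frac{z^2+1+\omega^2}{z+\epsilon}. \tag{3.12}$$
On this plane,
$$2s+2\epsilon d-w=\frac{z^2-\epsilon z+2\omega^2}{z(z+\epsilon)}\,(w-2zd). \tag{3.13}$$
For nonreal $z$ we also have $\operatorname{Im}(w\bar r-\zeta d\bar s)=q\operatorname{Im}z$, where
$$q=-|w|^2+2\,\frac{\operatorname{Im}\mu_1}{\operatorname{Im}z}\operatorname{Re}(\zeta d\bar w)-\frac{\operatorname{Im}(\zeta\bar\mu_2)}{\operatorname{Im}z}\,|d|^2. \tag{3.14}$$
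Put $W=(w,r,\langle\lambda\rangle d,\langle\lambda\rangle s)$ with $\langle\lambda\rangle=1+|\lambda|$. For large $\lambda$, (3.12) gives
$$|w-\lambda d|+|r-\lambda s|\le C|W|/|\lambda|. \tag{3.15}$$

**Lemma 3.3.** *For each free solution $W^\infty$ in the plane (3.12) there is a unique solution $W$ of (3.5) such that, for $x\ge x_1$,*
$$|W-W^\infty|\le Ck^{-18}e^{(C-\operatorname{Re}\lambda-2k\epsilon)(x-x_1)}|W^\infty(x_1)| .$$
*For fixed values of $(w^\infty,d^\infty)(x_1)$, the solution is analytic in $z$ and real for real $z$.*

*Proof.* For $|\lambda|\ge1$, in the variables $(w,r,\lambda d,\lambda s)$, the free matrix is $-\lambda$ times a real symmetric involution plus a bounded matrix. For $|\lambda|\le1$ it is bounded in the variables $W$. So the backward free propagator over a distance $t$ is $O(e^{(\operatorname{Re}\lambda+C)t})$. By (3.15), the forward propagator on the plane (3.12) is $O(e^{(C-\operatorname{Re}\lambda)t})$. The two systems differ by a matrix of size $O(k^2/D)=O(k^{-18}e^{-2k\epsilon(x-x_1)})$. Iterating the Volterra equation from $+\infty$ proves the lemma. ∎

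For large $k$ the same construction works on any fixed compact set of $z$ which avoids $0$, $-\epsilon$ and $\pm i\omega$.

We call these solutions *outgoing*. A nonzero outgoing solution satisfying (3.6) is a *mode*. By the standard asymptotics for exponentially decaying perturbations, every eigenfunction of definite parity with $\lambda\neq0$ and $\operatorname{Re}\lambda\ge0$, embedded or not, is a mode. Conversely, a mode with $z\ne\epsilon$ in the interior of $\mathcal Z_\omega$ is an eigenfunction.

Each of (3.7)–(3.9) has the form $\partial_xF=c\,G$, with $c=2\operatorname{Im}\zeta$, $\zeta+4\omega^2$ or $\zeta$. It also holds for the free system, with $S$ replaced by its exponential asymptote. Subtract the two identities and integrate over $[x_1,\infty)$. If $F(0)=0$ and $|W^\infty(x_1)|\le C\sqrt k$, the result is
$$F^\infty(x_1)=c\,\Big(\int_0^{x_1}G\,dx+O(k^{-10})\Big). \tag{3.16}$$
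The error term retains the factor $c$, which is essential when $c$ is small.

## 4 The limit of large powers

### 4.1 The limit system

Put $y=-\zeta/(4k)$, $\rho=r/k$ and $U=(w,\rho,d,s)$. For bounded $y$, up to terms $O(1/k)U$, system (3.5) reads
$$w'=\frac{2yd-\Omega\rho}{\epsilon},\qquad \rho'=\frac{\epsilon w}D,\qquad d'=-\frac{\epsilon s}D,\qquad s'=-\frac{\rho}{2\epsilon}-\frac{\epsilon d}D. \tag{4.1}$$
For $\omega>0$ we consider (4.1) on $[0,\infty)$. For $\omega=0$ we consider it on $\mathbb R$, with $\epsilon=1$ and $D=1+e^X$. This is the limit $\omega\to0$ after a shift by $X_0$.

In terms of $\ell=-\partial_XD\partial_X+\epsilon^2/D$, the system is $\ell d=-\rho/2$, $\ell\rho=\rho-2yd$. Choose $\nu$ with $\nu(\nu-1)=y$ and $\operatorname{Re}\nu\ge1/2$. Then
$$e=\rho+2\nu d\quad\text{satisfies}\quad \ell e=(1-\nu)e,\qquad De'=\epsilon(w-2\nu s). \tag{4.2}$$

**Lemma 4.1.** *Let $\ell f=\nu_0f$ with $f\not\equiv0$, $f(+\infty)=0$ and $Df'$ bounded at $+\infty$. Assume that $f(0)f'(0)=0$ if $\omega>0$, and that $f,f'$ decay exponentially at $-\infty$ if $\omega=0$. Then $\nu_0$ is real and $\nu_0\ge1$. Equality holds only for $f=C/D$.*

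*Proof.* We have $f=O(1/D)$ at $+\infty$. Integration by parts gives
$$(\nu_0-1)\int|f|^2=\int D^{-1}|(Df)'|^2 .\qquad ∎$$

For $y=0$ the solutions are explicit, since $\ell(1/D)=1/D$ and $\ell\,\Omega=\ell(D'/D)=0$. If $\omega>0$ and $\rho(+\infty)=0$, then
$$\rho=-\frac{\epsilon w(+\infty)}D,\qquad d=\frac{w(+\infty)}{2\epsilon}+C_1\Omega+C_2\frac{D'}D. \tag{4.3}$$
If $\omega=0$, the kernel of $\ell$ is spanned by $\Omega$ and $1/\Omega$.

### 4.2 Convergence to the limit system

Consider a sequence of outgoing solutions with $k\to\infty$, $\omega\to\omega_*\ge0$ and $y\to y_*\in\mathbb C$. We omit the index and pass to subsequences freely. Normalize the free asymptotes by $|w|+|d|+|s|=1$ at $x_1$, and let $(w_*,d_*,s_*)$ be the limit of these values.

**Lemma 4.2.** *The functions $U$, shifted by $X_0$ if $\omega_*=0$, are uniformly bounded on $[X_0,X_1]$. They converge locally uniformly to a nonzero solution $U_*$ of (4.1) with $U_*(+\infty)=(w_*,0,d_*,s_*)$. If they are modes and $\omega_*=0$, then for some $\mu\in(0,1/4)$,*
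$$\int_0^{X_0}e^{2\mu(X-X_0)}|U|^2\,dX\le C. \tag{4.4}$$

*Proof.* On $[X_0,X_1]$ we have $U'=\big(K+O(e^{X_0-X}+k^{-1})\big)U$. Here $K$ is the matrix of (4.1) with $1/D=0$, and $K^2=0$. By (3.12) and Lemma 3.3, both $\rho$ and $yd$ are $O(k^{-1/2})$ at $X_1$. Thus $KU(X_1)=O(k^{-1/2})$. Duhamel's formula with $e^{tK}=1+tK$ and Gronwall's inequality give
$$|U(X)-U(X_1)|\le C(e^{X_0-X}+k^{-1/3}),\qquad X_0\le X\le X_1 .$$
This proves the first assertions.

Let $\omega_*=0$. On $[0,X_0]$ the matrix is $K_0+O(e^{X-X_0})+o(1)$, where $K_0$ is the matrix of (4.1) with $D=\epsilon=1$ and $y=y_*$. Choose $\mu\in(0,1/4)$ so that $K_0+\mu$ has no imaginary eigenvalues.

The plane (3.6) meets the stable subspace of $K_0+\mu$ only at zero. Indeed, by parity, a solution of $U'=K_0U$ starting in the intersection would decay at both ends of $\mathbb R$. Hence there is a Hermitian form $\mathcal Q$ which is positive on that plane and whose derivative along the flow of $K_0+\mu$ is positive definite. To construct it, subtract a small multiple of a Lyapunov form on the stable subspace from one on the unstable subspace.

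For a large fixed $T$, the function $\tilde U=e^{\mu(X-X_0)}U$ then satisfies $\mathcal Q(\tilde U)'\ge c|\tilde U|^2$ on $[0,X_0-T]$, and $\mathcal Q(\tilde U(0))\ge0$. Integration gives (4.4), because $U$ is bounded on $[X_0-T,X_0]$. ∎

When $\omega_*=0$, equation (4.2) behaves like $e''=\nu e$ at $-\infty$, and $\operatorname{Re}\sqrt\nu>\mu$. So (4.4) forces the component $e$ of $U_*$ to decay exponentially there. When $\omega_*>0$, it satisfies $e(0)e'(0)=0$.

**Lemma 4.3.** *If the solutions above are modes and $z\notin\mathbb R$, then $q\ge0$ at $x_1$ for large $k$, where $q$ is evaluated on the free asymptote.*

*Proof.* The integral in (3.16), for the identity (3.7), equals
$$\int_0^{X_1}S\Big(\frac{\epsilon}{2D}(|s|^2+|d|^2)+O(k^{-1})|U|^2\Big)dX. \tag{4.5}$$
On every interval of length $1/2$ in $[0,X_0]$ we have $\int|U|^2\le C\int(|s|^2+|d|^2)$, uniformly for large $k$. Otherwise, compactness would give a nonzero solution of a system (4.1), possibly with $D\equiv1$, such that $d=s=0$ on an interval. The equations for $s'$ and $\rho'$ exclude this.

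Thus (4.5) is at least $c\int_0^{X_0}|U|^2-C(\log k)/k$. This is bounded below by a positive constant, since $U_*\ne0$. The claim follows from (3.16), because $\operatorname{Im}\zeta/\operatorname{Im}z\ge0$ by (3.11). ∎

## 5 Spectral stability of large amplitude solitary waves

**Proposition 5.1.**

*(a) For all large $k$ and all $\omega\in(0,\omega_1]$ there are no modes with $z\in\mathcal Z_\omega\setminus\mathbb R$, except odd modes with $\zeta=-4\omega^2$.*

*(b) Let $\omega_0>0$. For large $k$ there is a continuous real function $z_k$ on $[\omega_0,\omega_1]$, converging uniformly to $\omega^2/\epsilon$, with the following property. Even modes occur exactly at $z=\epsilon$ and, when it belongs to $\mathcal Z_\omega$, at $z=z_k(\omega)$. Odd modes occur only for $\zeta\in\{0,-4\omega^2\}$.*

We construct $z_k$ in Section 5.1. If the proposition failed, there would be a sequence of modes other than the listed ones, with $k\to\infty$ and $\omega\to\omega_*$, such that either $\omega_*>0$ or all $z$ are nonreal. We exclude such a sequence in three ranges of $\zeta$.

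### 5.1 Bounded $\zeta$

Here $y_*=0$ and $z\to z_*$.

**Even modes, $\omega_*>0$.** Take the two outgoing solutions whose asymptotes have $(w,d)=(1,0)$ and $(0,1)$ at $x_1$. Let $\Delta(z)$ be the determinant of their values $(\rho,d)$ at $0$. Its zeros are the even modes.

In (4.3), $\rho(0)=-\epsilon w_*/(1+\omega)$. If $w_*=0$, then $d_*=C_1+C_2$ and $s_*=-\epsilon C_1-C_2/\epsilon$, so $d(0)=(d_*+\epsilon s_*)/\omega$. The convergence in Lemma 4.2 therefore gives
$$\Delta(z)\longrightarrow-\frac{\epsilon(1+\epsilon\mu_2)}{\omega(1+\omega)}=\frac{\epsilon\,(z-\epsilon)(\epsilon z-\omega^2)}{\omega(1+\omega)(z+\epsilon)}. \tag{5.1}$$
The convergence is locally uniform away from $0,-\epsilon,\pm i\omega$, and uniform for $\omega\in[\omega_0,\omega_1]$.

For every $k$, the solution $(w,r,d,s)=(0,0,h,2\Omega)$ is an even mode at $z=\epsilon$. By Hurwitz's theorem, $\Delta/(z-\epsilon)$ has exactly one zero $z_k$ near $\omega^2/\epsilon$. It has no other zero in any fixed bounded part of $\mathcal Z_\omega$. The zero $z_k$ is simple and continuous in $\omega$. It is real because $\Delta(\bar z)=\overline{\Delta(z)}$.

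**Odd modes, $\omega_*>0$.** We have $\zeta\ne0,-4\omega^2$, and $x_1\to0$. Apply (3.16) to (3.8), and use (3.13) with
$$\zeta+4\omega^2=\frac{(z^2-\epsilon z+2\omega^2)(z^2+\epsilon z+2\omega^2)}{z^2+\omega^2}.$$
After cancelling the common factor, we obtain $w_*=2z_*d_*$. In particular $d_*\neq0$.

Next apply (3.16) to (3.9). In (4.3), $s(0)=0$ gives $C_2=0$ and $C_1=d_*-w_*/(2\epsilon)$. Also $\int_0^\infty\epsilon D^{-1}dX=\operatorname{artanh}\epsilon$ and $\int_0^\infty\Omega D^{-1}dX=1$. With
$$H(z)=\frac{z-\epsilon}{\zeta}=\frac{z^2+\omega^2}{z^2(z+\epsilon)},$$
the limit of (3.16) is
$$-2\epsilon H(z_*)(w_*-z_*d_*)=\int_0^\infty\frac{\epsilon\, d}{D}\,dX=\frac{w_*}2\Big(\frac{\operatorname{artanh}\epsilon}\epsilon-1\Big)+\epsilon d_* .$$
Consequently,
$$H(z_*)+\frac1{2z_*}+\frac1{2\epsilon}\Big(\frac{\operatorname{artanh}\epsilon}{\epsilon}-1\Big)=0. \tag{5.2}$$
For real $z_*$ all three terms are positive.

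On the boundary of $\mathcal Z_\omega\cap\{\operatorname{Im}z\ge0\}$, either $z$ is real or $\zeta<0$. Hence $\operatorname{Im}H\le0$ there. Since $H$ vanishes at infinity, the maximum principle gives $\operatorname{Im}H\le0$ in this whole region. So the left side of (5.2) has negative imaginary part if $\operatorname{Im}z_*>0$. The lower half-plane follows by conjugation, and (5.2) is impossible.

**Both parities, $\omega_*=0$.** Now $z$ is nonreal. We first show that
$$w_*=2z_*d_*. \tag{5.3}$$
The component $e=\rho+2d$ of $U_*$ solves $\ell e=0$ and decays at $-\infty$, so $e=C\Omega$. Then (4.2) gives $w_*-2s_*=2d_*$. By (3.11), $\omega^2/|z|^2\to0$, so the coefficient in (3.13) tends to $(z_*-1)/(z_*+1)$. This proves (5.3) unless $z_*=1$.

If $z_*=1$, the modes are eigenfunctions with nonreal $\zeta\to0$. By (3.4), $\vartheta$ is orthogonal to $\sigma_1\phi$, $\phi_x$ and $\partial_\omega\phi$. Take $\Gamma=\sigma_1\phi-\phi_x/P(0)$ in the odd case and $\Gamma=-2\omega\,\partial_\omega\phi$ in the even case. Writing $\Gamma=\gamma_1\phi+\gamma_2\sigma_1\phi$, we get
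$$\int_0^\infty S(\gamma_1s-\gamma_2d)\,dx=0. \tag{5.4}$$
In the odd case, $\gamma_1=-h/(2P(0))$ and $\gamma_2=1-P/P(0)$. In the even case,
$$\gamma_1=\frac1k\Big(\frac{2\omega^2}{\epsilon^2}+\frac{D-1}D-\frac{\omega^2XD'}{\epsilon^2D}\Big),\qquad \gamma_2=\frac{D'+\omega^2X}{\epsilon D}.$$
In both cases $|\gamma_j|\le C\min(1,e^{X-X_0})$ on $[0,X_1]$. By Lemma 4.2, the interval $[0,x_1]$ contributes $O(k^{-1}\log k)$ to (5.4).

For $t=x-x_1\ge0$ we have $\gamma_1=o(1)(1+t)$ and $\gamma_2=1+o(1)$. Also $S\to e^{-2t}$ and $d\to d_*-w_*t$, with $|W|\le Ce^{t}$ since $\epsilon-\kappa_\pm\to0$. Dominated convergence gives $d_*/2-w_*/4=0$, which is (5.3).

The coefficients of $q$ converge to their values at $\omega=0$, even if $z_*=0$. Indeed, the term $\omega^2/(z(z+\epsilon))$ in $\mu_1$ and its imaginary part divided by $\operatorname{Im}z$ are both $O(\omega)$. Moreover $\operatorname{Im}\zeta/\operatorname{Im}z\to2\operatorname{Re}z_*$ by (3.11).

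For $\omega=0$ and $w=2zd$, we have $\zeta=z^2-1$, $r=z(z-1)d$ and $s=(z-1)d$. Hence
$$q\longrightarrow-\big(2|z_*|^2+|z_*-1|^2\big)|d_*|^2<0,$$
contradicting Lemma 4.3.

### 5.2 The range $1\ll|\zeta|\lesssim k$

Now $y\to y_*$ and $|z|\to\infty$. By (3.12), $zd\to w_*-s_*$ at $x_1$, so $d_*=0$. Therefore $e(+\infty)=0$. Since $\operatorname{Re}(1-\nu)\le1/2$, Lemma 4.1 gives $e\equiv0$. By (4.2),
$$w_*=2\nu s_*,\qquad s_*\ne0 .$$
For nonreal $z$, formula (3.12) gives
$$\frac{\operatorname{Im}\mu_1}{\operatorname{Im}z}=O(|z|^{-2}),\qquad \frac{\operatorname{Im}(\zeta\bar\mu_2)}{\operatorname{Im}z}=-|z|^2+O(|z|).$$
Thus
$$q\longrightarrow|w_*-s_*|^2-|w_*|^2=(1-4\operatorname{Re}\nu)|s_*|^2<0,$$
again contradicting Lemma 4.3.

If $z$ is real, then $\omega_*>0$ and $y_*\le0$. From $e\equiv0$ we obtain $\ell d=\nu d$ with $d\not\equiv0$. Lemma 4.1 gives $\nu\ge1$. Hence $y_*=0$, $\nu=1$ and $d=C/D$, so the modes are odd. But $r/\zeta\to0$ at $x_1$, and (3.16) applied to (3.9) gives $\int_0^\infty d/D\,dX=0$. This is a contradiction.

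### 5.3 The range $|\zeta|\gg k$

**Step 1: an almost conservative system.** Put $\Phi=\frac12S\big(s+\zeta^{-1}(hr-2Pw)\big)$. By (3.5) and (3.9), $\Phi_x=\frac12S(2\Omega d-r-hs)$. A further differentiation gives
$$w_{xx}=(\zeta+4k^2\epsilon^2V)w+4\zeta\,\frac{\Omega+P}{S}\,\Phi,\qquad \Phi_{xx}=\zeta\Phi-S(\Omega+kP)w,$$
where $V=2\epsilon^2/D^2-1/D$.

Write $\Lambda=\lambda/(2k\epsilon)=\eta+i\xi$. By conjugation we may assume $\xi\ge0$. With $\chi=c_0\lambda\Phi$, the system becomes
$$w''=(\Lambda^2+V)w+\Lambda a\chi,\qquad \chi''=\Lambda^2\chi-\Lambda bw, \tag{5.5}$$
$$a=\frac{2(\Omega+P)}{c_0k\epsilon S},\qquad b=\frac{c_0S(\Omega+kP)}{2k\epsilon}.$$
Choose $c_0>0$ so that $a(0)=b(0)=:\gamma$. Then $c_0\asymp k^{-1/2}$ and $\gamma\asymp\sqrt k$, and our assumption means that $\gamma|\Lambda|\to\infty$.

Let $B=D(0)/D$. Then $-B'\ge B(1-B)$ and $S=S(0)B^{1/k}$. Using $B\log(1/B)\le1-B$, we find on $[0,X_1]$
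$$a,b\gtrsim\gamma B,\qquad |a-\gamma B|+|b-\gamma B|\lesssim\frac{1-B}\gamma,\qquad |V-V(0)B|\lesssim B(1-B). \tag{5.6}$$

The vector $Y=(w,\chi)$ satisfies $Y(0)=0$ or $Y'(0)=0$. At $x_1$, Lemma 3.3 and (3.15) give $|W|\lesssim\sqrt k\,|Y|$ and
$$|w_x+\lambda w|+|\lambda\Phi_x+\lambda^2\Phi|\lesssim(1+k^{-18}|\lambda|)\,|W| .$$
Hence $Y(X_1)\ne0$ and
$$|Y'+\Lambda Y|=o(|\Lambda|)\,|Y|\quad\text{at }X_1. \tag{5.7}$$

**Step 2: the energy identity.** Set
$$\mathcal E=\int_0^{X_1}\big(|Y'|^2+|\Lambda|^2|Y|^2\big)\,dX,\qquad \mathcal B=|\Lambda|^2|Y(X_1)|^2 .$$
Test the first equation of (5.5) with $\bar\chi$ and the second with $\bar w$. This gives
$$\gamma|\Lambda|\int_0^{X_1}B|Y|^2\lesssim\mathcal E+\mathcal B/|\Lambda|. \tag{5.8}$$
Testing instead with $\bar\Lambda\bar w$ and $\bar\Lambda\bar\chi$, and using (5.7), gives
$$-(1+o(1))\mathcal B=\eta\Big(\mathcal E+\int V|w|^2\Big)+|\Lambda|^2\int(a-b)\operatorname{Re}(\chi\bar w).$$
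By (5.8), the term containing $V$ is $o(\mathcal B+\eta\mathcal E)$. Therefore
$$\mathcal B+\eta\mathcal E\lesssim\frac{|\Lambda|^2}{\gamma}\int_0^{X_1}(1-B)\,|\operatorname{Re}(\chi\bar w)|. \tag{5.9}$$
In particular $\eta\lesssim1/\gamma$. So $\xi\sim|\Lambda|$ and $g:=\gamma\xi\to\infty$.

Normalize the mode by $\mathcal B+\eta\mathcal E=\xi^2$. Then
$$\eta\int|Y||Y'|\lesssim\xi,\qquad \eta\gamma\int B|Y|^2\lesssim\xi. \tag{5.10}$$
To contradict (5.9), it suffices to show that its integral is $o(\gamma)$.

**Step 3: two scalar equations.** The constant Hermitian matrix $\begin{bmatrix}V(0)&ig\\-ig&0\end{bmatrix}$ has eigenvalues $g_+$ and $-g_-$, with $g_\pm\sim g$. Let $Y_\pm$ be the components of $Y$ in an orthonormal eigenbasis. The form $\operatorname{Re}(\chi\bar w)$ vanishes on both eigenvectors, so
$$|\operatorname{Re}(\chi\bar w)|\lesssim|Y_+||Y_-| .$$
By (5.5) and (5.6),
$$Y_\pm''+p_\pm Y_\pm=F_\pm,\qquad p_\pm=\xi^2\mp g_\pm B,$$
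$$|F_\pm|\lesssim(1-B)(B+\xi/\gamma)|Y|+\eta(\xi+\gamma B)|Y| .$$
Since $p_+$ increases and $p_-$ decreases,
$$\big(|Y_+'|^2+p_+|Y_+|^2\big)'\ge-2|Y_+'||F_+|,\qquad \Big(|Y_-|^2+\frac{|Y_-'|^2}{p_-}\Big)'\ge-\frac{2|Y_-'||F_-|}{p_-}. \tag{5.11}$$

If $\xi\ge4\gamma$, put $X_2=0$. Otherwise let $X_2<X_1$ be the first point of $[X_0+1,\infty)$ at which $B\le\xi/(4\gamma)$. On $[X_2,X_1]$ we have $p_\pm\asymp\xi^2$ and
$$\int_{X_2}^{X_1}(1-B)\Big(\frac B\xi+\frac1\gamma\Big)dX\lesssim\frac{\log k}{\gamma}\to0 .$$
Integrating (5.11) backwards from $X_1$ and using (5.10), we obtain $|Y|+|Y'|/\xi\lesssim1$ on this interval. Its contribution to the integral in (5.9) is $O(\log k)=o(\gamma)$. This finishes the case $X_2=0$.

**Step 4: the core.** Let $X_2>0$. All integrals below are over $[0,X_2]$. On this interval $B\gtrsim\xi/\gamma$, so
$$p_-\asymp gB,\qquad |F_\pm|\lesssim(1-B)B|Y|+\eta\gamma B|Y| .$$
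Let $n$ be the supremum of $|Y_-|^2+|Y_-'|^2/p_-$ over $[0,X_2]$. Use (5.10), (5.11) and $\int(1-B)B^{1/2}\lesssim1$, and absorb the contribution of $Y_-$. This gives
$$n\lesssim1+g^{-1}\Big(\int(1-B)B^{1/2}|Y_+|\Big)^2. \tag{5.12}$$

To estimate $Y_+$, define
$$\theta(X)=\min\Big(1,\frac{\cosh(X/4)}{\cosh(X_0/4)}\Big),\qquad \Theta(X)=\int_0^X\theta^2,\qquad Z=\theta Y_+,$$
$$\mathcal M=\int\big(|Z'|^2+g\,\Theta(1-B)B|Y_+|^2\big),\qquad \varpi=e^{-|X-X_0|}.$$
We use the elementary bounds
$$(1-B)B\lesssim\varpi,\quad \theta\gtrsim\varpi^{1/4},\quad |\theta'|\le\theta/4,\quad \Theta/\theta+\theta\lesssim\varpi^{-1/8},\quad \Theta B\lesssim1 .$$
Since $\Theta(1-B)B\gtrsim1$ on $[X_0,X_0+1]$, we have
$$|Z(X_0)|^2\lesssim g^{-1/2}\mathcal M,\qquad |Z(X)|^2\lesssim(1+|X-X_0|)\mathcal M. \tag{5.13}$$
Moreover,
$$\int\varpi|Z|^2=o(\mathcal M). \tag{5.14}$$
Indeed, by (5.13), the set where $|X-X_0|>R$ or $X<1/R$ contributes an arbitrarily small multiple of $\mathcal M$ when $R$ is large. On the remaining set $\Theta(1-B)B\ge c_R$, and the contribution is $O_R(\mathcal M/g)$. By (5.13), inequality (5.12) becomes
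$$n\lesssim1+\mathcal M/g. \tag{5.15}$$

Now integrate the identity
$$\begin{aligned}\Big[\Theta\big(|Y_+'|^2+p_+|Y_+|^2\big)+\theta^2\operatorname{Re}\bar Y_+Y_+'\Big]'={}&2\theta^2|Y_+'|^2+2\theta\theta'\operatorname{Re}\bar Y_+Y_+'+\Theta p_+'|Y_+|^2\\&+\operatorname{Re}\big[(2\Theta\bar Y_+'+\theta^2\bar Y_+)F_+\big].\end{aligned}$$
The bracket on the left vanishes at $0$. At $X_2$ it is $O(\xi^2/B(X_2)+\xi)=O(g)$.

On $[0,X_0)$ we have $\theta\theta''\ge\theta'^2$. Integration by parts then shows that the first two terms on the right contribute at least $2\int|Z'|^2-\frac14|Z(X_0)|^2$. Together with the third term and (5.13), they contribute at least $c\mathcal M$.

In the last term, the part of $F_+$ proportional to $\eta$ contributes $O(g)$ by (5.10). The other part contributes at most
$$C\int\varpi^{7/8}(|Z'|+|Z|)|Y|\lesssim\mathcal M^{1/2}\Big(\int\varpi^{3/2}|Y|^2\Big)^{1/2}\lesssim\mathcal M^{1/2}\big(n+o(\mathcal M)\big)^{1/2},$$
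by (5.13) and (5.14). Thus $\mathcal M\lesssim g+n$. Combined with (5.15), this gives $n\lesssim1$ and $\mathcal M\lesssim g$.

Finally, $(1-B)/\Theta\lesssim e^{(X-X_0)/2}$ on $[0,X_0]$, and $\Theta\gtrsim1$ beyond $X_0$. Therefore
$$\int(1-B)|Y_+||Y_-|\lesssim\Big(\frac{\mathcal M}g\Big)^{1/2}\Big(\int\frac{1-B}{\Theta B}\Big)^{1/2}\lesssim\Big(\frac\gamma\xi\Big)^{1/2}=\frac{\gamma}{\sqrt g}=o(\gamma).$$
This contradicts (5.9) and completes the proof of Proposition 5.1. ∎

### 5.4 Real eigenvalues and the proofs of the theorems

*Proof of Theorem 2.2.* Apply Proposition 5.1(b) on an interval containing $I$. The point $\omega^2/\epsilon$ lies in the interior of $\mathcal Z_\omega$ when $\omega>\epsilon^2$, that is, when $\omega>\omega_\star$. It lies outside $\mathcal Z_\omega$ when $\omega<\omega_\star$. At this point, (3.10) gives $\zeta=\omega^2(2\omega^2-1)/\epsilon^2$. ∎

*Proof of Theorem 2.1.* Take $\omega_0=1/2$ and $\omega_1=4/5$. Choose $k$ so large that Lemma 3.1 and Proposition 5.1 apply and $\omega_k\in(1/2,4/5)$.

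For $\omega\in[1/2,4/5]$, there is an eigenvalue in the open right half-plane exactly when $z_k>\epsilon$, and it is then real. For large $k$, we have $z_k<\epsilon$ at $\omega=1/2$ and $z_k>\epsilon$ at $\omega=4/5$. By Lemma 3.2, the closed set $\{\omega:z_k=\epsilon\}$ is relatively open in $[1/2,\omega_k)$ and in $(\omega_k,4/5]$. It therefore meets neither interval. So $z_k-\epsilon$ has the sign of $\omega-\omega_k$, which proves the theorem on $[1/2,4/5]$.

Next consider the set of unstable frequencies in $(0,1/2]$. It is open, because isolated eigenvalues persist. It is also closed. Indeed, unstable eigenvalues are real by Proposition 5.1(a). Locally uniformly in $\omega$, they are bounded above by $\|L_+-L_-\|$ and bounded away from zero by Lemma 3.2. This set does not contain $1/2$, so it is empty.

It remains to treat $\omega\in(4/5,1)$. For $\lambda>0$, the plane of real solutions of (3.5) giving decaying $(\varphi,\vartheta)$ at $+\infty$ depends continuously on $(\lambda,\omega)$. Choose a continuous basis on the contractible set $(0,\infty)\times[4/5,1)$, and form the determinant of the values $(r,d)$ at $0$.

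At $\omega=4/5$ this determinant is a nonvanishing multiple of $\Delta$, which has exactly one zero for $\lambda>0$, and that zero is simple. The determinant therefore has opposite signs for small and for large $\lambda$. By Lemma 3.2 and the bound on $\operatorname{Re}\lambda$, both signs are locally constant in $\omega$. Hence the determinant has a positive zero for every $\omega\in[4/5,1)$. The negative eigenvalue follows by symmetry. ∎
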